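\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{ques}[thm]{Question}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem*{rem}{Remark}

\newcommand{\EX}{\mathrm{ex}(n,K_k,K_t\text{-minor})}
\newcommand{\Nk}{\mathcal{N}_k}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\BD}{\bar{\Delta}}

\title{Exact bounds on the number of cliques of given orders\\ in graphs with a forbidden clique minor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\EX$ be the largest number of $k$-cliques in an $n$-vertex graph with no $K_t$-minor. Shi and Wei determined the coefficient of $n$ in this function up to a factor $1+o_t(1)$ in the exponent, provided $t-k\gg\log t$. We remove this restriction and obtain exact answers in two ranges. For $k\ge\lambda t$, where $\lambda<1$ is an absolute constant, the extremal graphs are precisely the $(t-2)$-trees. This proves a conjecture of Wood. For $t^{0.99}\le k\le(\frac{\sqrt5-1}{2}-o(1))t$ we determine the coefficient of $n$ exactly; it is attained by Tur\'an graphs glued along a maximum clique. For every $k\ge t^{0.99}$ we determine it up to an absolute constant factor. It follows that the maximum total number of cliques is $\Theta(3^{2t/3}n/t)$ for $n\ge 2t$, which sharpens a theorem of Fox and Wei.
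\end{abstract}

\section{Introduction}

A $k$-clique is a set of $k$ pairwise adjacent vertices, and $\Nk(G)$ denotes the number of $k$-cliques of $G$. The Tur\'an graph $T(m,w)$ is the complete $w$-partite graph on $m$ vertices whose parts are as equal as possible. Zykov \cite{Zy} extended Tur\'an's theorem by proving that $\Nk(G)\le\Nk(T(m,w))$ whenever $G$ has $m$ vertices and clique number at most $w$. Problems of this type were studied systematically by Alon and Shikhelman \cite{AS}.

This paper concerns the corresponding problem for a forbidden minor. Bounds on the total number of cliques in a $K_t$-minor-free graph are used in enumeration and in algorithms, and successively better ones were found in \cite{NSTW,RW,FOT,LO}. Fox and Wei obtained the correct exponential rate.

\begin{thm}[Fox and Wei \cite{FW}]\label{thm:FW}
For $n\ge 4t/3$, the maximum number of cliques in a $K_t$-minor-free graph on $n$ vertices is $3^{2t/3+o(t)}n$.
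\end{thm}

Hou and Zhao \cite{HZ} recently showed that the answer for maximal cliques is $4^{2t/5+o(t)}n$. For cliques of one prescribed order, the basic problem is the following.

\begin{ques}[Wood \cite{Wo}, Fox and Wei \cite{FW}]
Given $k<t$, what is the maximum $\EX$ of $\Nk(G)$ over all $K_t$-minor-free graphs $G$ on $n$ vertices?
\end{ques}

For $k=2$ and large $n$ the answer is $\Theta(t\sqrt{\ln t})\,n$, by Kostochka \cite{Ko} and Thomason \cite{Th}. Wood \cite{Wo} found the exact answer for $t\le 9$ and for $k=t-1$. In nearly all these cases it is attained by \emph{$(t-2)$-trees}, the graphs built from $K_{t-2}$ by repeatedly adding a vertex whose neighborhood is a $(t-2)$-clique. He conjectured that these graphs are extremal whenever $k/t$ is large enough.

\begin{conj}[Wood {\cite[Conjecture 20]{Wo}}]\label{conj:wood}
There is $\lambda\in[1/3,1)$ such that, for all $t\ge3$, $k\ge\lambda t$ and $n\ge t-1$,
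\[
\EX\le\binom{t-2}{k}+(n-t+2)\binom{t-2}{k-1}.
\]
\end{conj}

The closest earlier work is that of Shi and Wei \cite{SW}. For $1\le w\le t-1$ put $T_w=T(2t-1-w,w)$. This graph has no $K_t$-minor: at most $w$ branch sets could be single vertices, so $2t-w$ vertices would be needed. Let $T^*_t(k)$ be a graph $T_w$ with the most $k$-cliques, and let $C^*_t(k)=\Nk(T^*_t(k))$.

\begin{thm}[Shi and Wei \cite{SW}]\label{thm:SW}
If $t-k\gg\log_2t$, then
\[
\EX\le n\left(\frac{C^*_t(k)}{|V(T^*_t(k))|}\right)^{1+o_t(1)}.
\]
\end{thm}

The explicit error factor in \cite{SW} is $2^{O(t^{1/2}\log^{5/4}t)}$ in the middle range of $k$, and is at least $t^{10\log_2t}$ for $k$ near $t$. Shi and Wei also showed that no $\lambda<0.553$ works in Conjecture \ref{conj:wood}. They left the conjecture itself open.

\subsection{Our Results}

Copies of $T_w$ that share a clique have more $k$-cliques per vertex than disjoint copies do. This suggests the following quantity.

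\begin{definition}
For $2\le k<t$, let
\[
\gamma_t(k)=\max_{k\le w\le t-1}\frac{\Nk(T_w)-\binom wk}{2t-1-2w}.
\]
\end{definition}

The term $w=t-1$ equals $\binom{t-2}{k-1}$. Take a maximizing $w$, glue as many copies of $T_w$ as possible along a common $w$-clique, and add isolated vertices. (Wood \cite{Wo} counts cliques in such graphs when all parts have size two.) Gluing along a clique creates no $K_t$-minor, so
\begin{equation}\label{eq:lower}
\EX\ge\gamma_t(k)\,(n-2t).
\end{equation}
Throughout, $\lambda_0=(\sqrt5-1)/2=0.618\ldots$

\begin{thm}[Main Theorem]\label{thm:main}
There are absolute constants $\lambda<1$ and $C$ such that the following hold for all $2\le k<t$ and $n\ge t-1$.
\begin{enumerate}
\item[(i)] If $k\ge\lambda t$, then
\[
\EX=\binom{t-2}{k}+(n-t+2)\binom{t-2}{k-1},
\]
and the extremal graphs are exactly the $(t-2)$-trees.
\item[(ii)] If $t^{0.99}\le k\le\lambda_0t-C\sqrt{t\ln t}$, then
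\[
\gamma_t(k)\,(n-2t)\le\EX\le\gamma_t(k)\,n.
\]
\item[(iii)] If $k\ge t^{0.99}$, then $\gamma_t(k)\,(n-2t)\le\EX\le C\gamma_t(k)\,n$.
\end{enumerate}
\end{thm}

Part (i) proves Conjecture \ref{conj:wood}. Part (ii) determines $\lim_{n\to\infty}\EX/n$ with no error term.

\begin{rem}
For large $t$, part (i) covers all the values of $k$ excluded from Theorem \ref{thm:SW}. It shows that the hypothesis of that theorem can be weakened to $t-k\to\infty$, since $\binom{t-2}{k-1}$ then grows faster than any power of $t$. The hypothesis cannot be dropped: for bounded $t-k$, the ratio $C^*_t(k)/|V(T^*_t(k))|$ is polynomial in $t$ and is too small by a factor of order $t$.
\end{rem}

The number $\lambda_0$ is the exact threshold for Wood's bound to have the right order of magnitude. In particular, the value $0.553$ above can be raised to $\lambda_0$.

\begin{cor}\label{cor:threshold}
If $\lambda_0t\le k<t$, then $\EX=O\big(\binom{t-2}{k-1}n\big)$ with an absolute implied constant. If $0<\alpha<\lambda_0$ is fixed, $k=\lfloor\alpha t\rfloor$ and $n\ge4t$, then $\EX\ge e^{\Omega(t)}\binom{t-2}{k-1}n$ as $t\to\infty$.
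\end{cor}

Summing over $k$ removes the $o(t)$ term from Theorem \ref{thm:FW}.

\begin{cor}\label{cor:total}
For $n\ge2t$, the maximum number of cliques in a $K_t$-minor-free graph on $n$ vertices is $\Theta(3^{2t/3}n/t)$, with absolute implied constants.
\end{cor}

For small $k$, the proof of Theorem \ref{thm:SW} uses the degeneracy bound $\binom{O(t\sqrt{\ln t})}{k-1}n$. Standard probabilistic arguments give the correct logarithmic factor.

\begin{prop}\label{prop:small}
There are absolute constants $c_1,c_2>0$ such that for $2\le k<t$ and $n\ge t^2$,
\[
(c_1\mu)^{k-1}n\le\EX\le(c_2\mu)^{k-1}n,\qquad\text{where }\mu=\frac tk\sqrt{\frac{\ln t}{\ln k}}.
\]
\end{prop}

Since $\gamma_t(k)\le\binom{2t}{k-1}$, the exponent $0.99$ in Theorem \ref{thm:main} cannot be replaced by an arbitrarily small constant.

\paragraph{Proof Idea.}
The proofs in \cite{FW,SW} place each clique in a neighborhood of size $O(t\sqrt{\ln t})$ and then peel this set down to a dense graph. The resulting loss grows with $t$. We show that the cliques of order at least $t-1-j$ can be covered by at most $n$ sets of size $t+O(j\ln^2j)$. After this step all losses depend on $j$ instead of $t$, and Wood's conjecture follows quickly.

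For the middle range we take a smallest counterexample to a stronger, rooted inequality. A stability argument shows that every large family of $k$-cliques leads to a nearly extremal complete multipartite subgraph, which we call a core. Two substantially different cores give either a $K_t$-minor or a separation along which induction applies. So the whole graph is close to one core, and a pairing argument of Fox and Wei completes the proof.

\subsection{Organization of the paper}
Section \ref{sec:key} proves two key lemmas on large cliques. Section \ref{sec:count} treats large, middle and small $k$ in turn, and then derives the Main Theorem and its corollaries. Section \ref{sec:conc} states what remains open. The estimates on $\gamma_t(k)$ are proved in Appendix \ref{app}.

\section{Analysis of the Large Cliques}\label{sec:key}

From now on $h=t-1$. We write $|H|$ for the order of a graph $H$ and $\omega(H)$ for its clique number. We write $\BD(H)$ for its maximum missing degree, that is, the maximum degree of its complement. When a graph $G$ is fixed and $W\subseteq V(G)$, the symbols $\omega(W)$, $\BD(W)$ and $\Nk(W)$ refer to $G[W]$. For a family $\cK$ of cliques, $\cK[W]$ consists of the members contained in $W$.

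A \emph{separation} of $G$ is a pair $(A,B)$ with $A\cup B=V(G)$ and no edge between $A\setminus B$ and $B\setminus A$. It is \emph{proper} if both differences are nonempty. A \emph{clique model rooted at $S$} is a family of $|S|$ disjoint, connected, pairwise adjacent vertex sets, each containing one vertex of $S$.

Let $\ell(j)=\lceil C_0(j+1)\ln^2(j+2)\rceil$, where $C_0$ is a sufficiently large absolute constant.

\begin{lem}[Key Lemma 1]\label{lem:key1}
Let $G$ be a $K_t$-minor-free graph on $n\ge h$ vertices, and let $0\le j\le h-2$. There is a family of at most $n-h+1$ vertex sets, each of size at most $h-j+\ell(j)$, such that every clique of order at least $h-j$ lies in one of them.
\end{lem}

\begin{lem}[Key Lemma 2]\label{lem:key2}
Under the same hypotheses, the number of maximal cliques of order $h-j$ in $G$ is at most
$4^je^{O((j+1)^{3/4})}(n-h+1)$.
In particular it is at most $\beta^{j+1}(n-h+1)$ for an absolute constant $\beta\ge2$.
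\end{lem}

\subsection{Tools}

We use Mader's theorem \cite{Ma78} in the form stated by Schrijver \cite{Sch}.

\begin{thm}[Mader]\label{thm:mader}
Let $\mathcal S$ be a family of disjoint vertex sets in a graph $H$, and call their elements terminals. An $\mathcal S$-path is a path joining two different members of $\mathcal S$. The maximum number of disjoint $\mathcal S$-paths is the minimum of
$|U_0|+\sum_{i\ge1}\lfloor|B_i|/2\rfloor$
over all partitions $U_0,U_1,\dots,U_m$ of $V(H)$ such that every $\mathcal S$-path avoiding $U_0$ has an edge inside some $U_i$. Here $B_i$ consists of the vertices of $U_i$ that are terminals or have a neighbor outside $U_0\cup U_i$.
\end{thm}

Wollan \cite{Wol} proved the following. If every graph $H$ with at least $c|H|$ edges has a $K_z$-minor, where $c\ge1$, then every $z$-connected graph $H$ with at least $(9c+26833z)|H|$ edges has a clique model rooted at any given $z$ vertices. With the bound $c=O(z\sqrt{\ln z})$ of \cite{Ko,Th}, this gives the next statement.

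\begin{thm}\label{thm:rooted}
There is an absolute constant $c_0$ such that, for $z\ge2$, a graph of connectivity at least $c_0z\sqrt{\ln z}$ has a clique model rooted at any given set of $z$ vertices.
\end{thm}

The next lemma is a variant of \cite[Lemma 2.1]{FW}, with the same proof.

\begin{lem}\label{lem:pair}
Let $H$ be $K_t$-minor-free and contain a clique of order $w$. Suppose that, in the complement of $H$, each vertex is within distance two of at most $D$ other vertices. Then
\[
|H|\le w+1+2\max\{h-w,D\}.
\]
One may always take $D=\BD(H)^2$.
\end{lem}

\begin{proof}
We may assume that $D$ is an integer. Suppose there are $m\ge2+2\max\{h-w,D\}$ vertices outside the clique. Join two of them in an auxiliary graph if their distance in the complement of $H$ exceeds two. The auxiliary graph has minimum degree at least $m-1-D\ge m/2$. By Dirac's theorem it has a matching of size $\lfloor m/2\rfloor\ge h-w+1$. Each matched pair is an edge of $H$ that dominates $H$. Contracting these edges gives a $K_t$-minor.
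\end{proof}

In place of the peeling process we use a standard maximization device.

\begin{lem}\label{lem:dense}
Let $\cK$ be a nonempty family of cliques of $G$ inside a set $U$, and let $0<\theta\le1$. There is $W\subseteq U$ such that
\begin{enumerate}
\item[(a)] $|\cK[W]|\ge e^{-\theta(|U|-|W|)}|\cK|$;
\item[(b)] each vertex of $W$ lies in at least a $\theta/2$ fraction of the members of $\cK[W]$;
\item[(c)] $\BD(W)\le\theta^{-1}\ln(2/\theta)$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose $W$ to maximize $|\cK[W]|e^{-\theta|W|}$. Then (a) holds, and each $X\subseteq W$ is avoided by at most an $e^{-\theta|X|}$ fraction of $\cK[W]$. Taking $|X|=1$ gives (b), since $1-e^{-\theta}\ge\theta/2$. If $X$ is the set of non-neighbors of $v$ in $W$, then every clique containing $v$ avoids $X$. Thus $\theta/2\le e^{-\theta|X|}$, which is (c).
\end{proof}

\subsection{Proof of Key Lemma 1 (Lemma \ref{lem:key1})}

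We first show that three very different cliques in a highly connected graph give a larger clique minor. The use of Mader's theorem for this purpose goes back to Robertson, Seymour and Thomas \cite{RST}; see also Kawarabayashi, Luo, Niu and Zhang \cite{KLNZ}, where the minor has two more vertices than the cliques. We need an arbitrary gain $s$.

\begin{lem}\label{lem:threesets}
Let $s\ge1$ and $r\ge5s$ be integers. Let $P_1,P_2,P_3$ be disjoint sets, each of at least $r$ vertices, in an $(r+3s+3)$-connected graph $H$. Then $H$ has $r+s$ disjoint $\{P_1,P_2,P_3\}$-paths.
\end{lem}

\begin{proof}
Suppose not, and take a partition as in Theorem \ref{thm:mader} of value $\nu<r+s$. For $i\ge1$, call $U_i$ \emph{active} if $|B_i|\ge2$, and let $B$ be the union of the corresponding sets $B_i$. Obtain $H'$ from $H-U_0$ by deleting all edges inside active parts. For $a\in\{1,2,3\}$, let $Z_a$ be the set of vertices reachable from $P_a\setminus U_0$ in $H'$, and put $S_a=U_0\cup(Z_a\cap B)$.

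If a path between terminals avoids $U_0$ and has an edge inside $U_i$, then it contains two vertices of $B_i$, so $U_i$ is active. Hence $Z_1,Z_2,Z_3$ are disjoint. A vertex of an active part that is not in $B$ is isolated in $H'$ and is not a terminal. So each vertex of $Z_a\setminus B$ lies in an inactive part, and all its neighbors in $H$ lie in $U_0\cup Z_a$. Moreover $U_0\cup Z_a\ne V(H)$, since otherwise $U_0$ would contain two of the three sets and $\nu\ge2r$.

Thus, if $Z_a\not\subseteq B$, then $S_a$ is a vertex cut and $|S_a|\ge r+3s+3$. If $Z_a\subseteq B$, then $P_a\subseteq S_a$. In both cases $|S_a|\ge r$. Since $b\le3\lfloor b/2\rfloor$ for $b\ge2$,
\[
|S_1|+|S_2|+|S_3|\le3|U_0|+|B|\le3\nu<3r+3s.
\]
It follows that $|S_a|<r+3s$, and hence $Z_a\subseteq B$, for every $a$.

Suppose that a terminal $v\in P_a$ lies in a set $B_i$ with $|B_i|\le3$. Then $|U_0\cup B_i|<r+s+3\le3r$, so some terminal lies outside $U_0\cup U_i$. As $U_0\cup B_i$ is too small to be a vertex cut, $U_i=B_i$. All neighbors of $v$ now lie in $S_a\cup B_i$, which has fewer than $r+3s+3$ elements. This contradicts the connectivity.

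So every terminal outside $U_0$ lies in some $B_i$ of size at least four. Since $\lfloor b/2\rfloor\ge2b/5$ for $b\ge4$, we get $\nu\ge\frac25\cdot3r\ge r+s$, a contradiction.
\end{proof}

\begin{lem}\label{lem:threecliques}
Let $s\ge1$. If a $(q+3s+3)$-connected graph $G$ has $q$-cliques $Q_1,Q_2,Q_3$ with $|Q_a\setminus Q_b|\ge7s$ for all $a\ne b$, then $G$ has a $K_{q+s}$-minor.
\end{lem}

\begin{proof}
Let $M$ be the set of vertices in at least two of the three cliques. Put $P_a=Q_a\setminus M$ and $r=q-|M|$. The set $M$ is a clique, so we may assume $r+s>0$. The graph $G-M$ is $(r+3s+3)$-connected, and $|P_a|\ge r$. For $a\neq b$ we have $Q_a\cup Q_b=M\cup P_a\cup P_b$, so $|P_a|+|P_b|\ge r+7s$.

We claim that $G-M$ has $r+s$ disjoint $\{P_1,P_2,P_3\}$-paths. For $r\ge5s$ this is Lemma \ref{lem:threesets}. For $r<5s$ we have $r+7s>2(r+s)$, so two of the sets $P_a$ have size at least $r+s$, and Menger's theorem applies.

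These paths and the single vertices of $M$ form $q+s$ disjoint connected sets, each meeting two of $Q_1,Q_2,Q_3$. Any two of them meet a common clique and are therefore adjacent.
\end{proof}

\begin{lem}\label{lem:conn}
Let $q\ge2$ and $j\ge0$. If $G$ is $(q+\ell(j))$-connected and every edge of $G$ lies in a $q$-clique, then $G$ has a $K_{q+j+1}$-minor.
\end{lem}

\begin{proof}
Put $s=j+1$, $b=\lceil\log_2(210s^2)\rceil+1$ and $z=15sb$. By the choice of $C_0$ we have $\ell(j)\ge\max\{3s+3,\,z,\,c_0z\sqrt{\ln z}\}$. Suppose $G$ has no $K_{q+s}$-minor.

We first show that, for each $q$-clique $Q$, fewer than $z$ vertices outside $Q$ have fewer than $7s$ non-neighbors in $Q$. Suppose $Z$ is a set of $z$ such vertices. For $v\in Q$ let $f_v$ be the fraction of $Z$ that is not adjacent to $v$. Then $\sum_vf_v<7s$, so the set $Q'=\{v\in Q:f_v\le1/2\}$ has size at least $q-14s$. Partition $Z$ at random into $15s$ groups of size $b$. The expected number of pairs consisting of a group and a vertex of $Q'$ with no neighbor in it is at most
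\[
15s\sum_{v\in Q'}f_v^{\,b}\le15s\cdot7s\cdot2^{1-b}<1.
\]
Fix a partition with no such pair. By Theorem \ref{thm:rooted}, $G-Q$ has a clique model rooted at $Z$. Merge its sets according to the groups. Together with the vertices of $Q'$, they give a clique minor of order at least $15s+q-14s=q+s$, a contradiction.

Call two $q$-cliques $Q,\widetilde Q$ \emph{close} if $|Q\setminus\widetilde Q|<7s$. By Lemma \ref{lem:threecliques} there are $q$-cliques $Q_1,Q_2$, possibly equal, such that every $q$-clique is close to one of them. Let $V_a$ be the union of the $q$-cliques close to $Q_a$. By the previous paragraph, $|V_a|<q+z\le q+\ell(j)$. Hence some vertex lies outside $V_1$. Every edge at this vertex lies inside $V_2$, so its degree is less than $q+\ell(j)$. This contradicts the connectivity.
\end{proof}

We finish by splitting along small separations, as in Mader's argument for finding highly connected subgraphs \cite{Ma72}.

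\begin{proof}[Proof of Lemma \ref{lem:key1}]
Put $q=h-j$ and $m=q+\ell(j)\ge h$. We show by induction on $n$ that $\max\{1,n-m+1\}$ sets suffice. This is clear for $n\le m$, so let $n>m$. Delete all edges that lie in no $q$-clique; this does not affect the cliques of order at least $q$. By Lemma \ref{lem:conn}, the remaining graph has a proper separation $(A,B)$ with $|A\cap B|\le m-1$. Since $n\ge m+1$, we can enlarge $A\cap B$ to size exactly $m-1$ while keeping the separation proper. Then $m\le|A|,|B|<n$. Each clique lies in $A$ or in $B$, so by induction
$(|A|-m+1)+(|B|-m+1)=n-m+1$
sets suffice.
\end{proof}

\subsection{Proof of Key Lemma 2 (Lemma \ref{lem:key2})}

\begin{proof}
Put $q=h-j$. A graph $H$ on $q+r$ vertices has at most $2^r$ maximal cliques of order $q$. This is clear if $H$ is complete or $r=0$. Otherwise take non-adjacent $u,v$. Each such clique is maximal in $H-u$ or in $H-v$, and induction on $r$ applies.

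Let $U$ be one of the sets from Lemma \ref{lem:key1}. Let $\cK$ be the family of maximal cliques of $G$ of order $q$ inside $U$, and assume it is nonempty. Apply Lemma \ref{lem:dense} with $\theta=(j+1)^{-1/3}$ to obtain $W$. As $W$ contains a $q$-clique, $|U|-|W|\le\ell(j)$. Lemma \ref{lem:pair} gives $|W|-q\le1+2j+2\BD(W)^2$. Hence
\[
|\cK|\le e^{\theta\ell(j)}\,2^{1+2j+2\BD(W)^2}.
\]
Both $\theta\ell(j)$ and $\BD(W)^2$ are $O((j+1)^{2/3}\ln^2(j+2))$. Summing over $U$ proves the lemma.
\end{proof}

\section{Number of $k$-cliques in $K_t$-minor-free graphs}\label{sec:count}

Fix $2\le k\le h$, and write $p=k/h$ and $\gamma=\gamma_t(k)$. We often use
\begin{equation}\label{eq:basic}
\gamma\ge\binom{h-1}{k-1}=p\binom hk
\qquad\text{and}\qquad
\binom{h-j}{k}\le(1-p)^j\binom hk .
\end{equation}

\subsection{Exact number of $k$-cliques for large $k$}

The clique separator in the second case below comes from Wood's proof for $k=t-1$ \cite{Wo}.

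\begin{proof}[Proof of Theorem \ref{thm:main}(i)]
Let $\lambda=1-1/(4\beta^2)$, so that $1-p\le1/(4\beta^2)$. A $(t-2)$-tree on $n\ge h$ vertices is $K_t$-minor-free, and its number of $k$-cliques is
\[
f(n)=\binom hk+(n-h)\binom{h-1}{k-1},
\]
which is the value in the theorem. We show by induction on $n$ that every $K_t$-minor-free graph $G$ on $n\ge h$ vertices satisfies $\Nk(G)\le f(n)$, with equality only for $(t-2)$-trees. This is clear for $n=h$, so let $n>h$.

Suppose first that $\omega(G)<h$. Every $k$-clique lies in a maximal clique, so Lemma \ref{lem:key2} and \eqref{eq:basic} give
\[
\Nk(G)\le(n-h+1)\binom hk\sum_{j\ge1}\beta^{j+1}(1-p)^j\le\frac12(n-h+1)\binom hk<f(n).
\]

Now suppose that $G$ has an $h$-clique $R$, and let $X$ be a component of $G-R$. Some $v\in R$ has no neighbor in $X$, as otherwise contracting $X$ gives a $K_t$-minor. The graphs $G_1=G[X\cup(R\setminus\{v\})]$ and $G_2=G-X$ have union $G$ and meet in an $(h-1)$-clique. Each has at least $h$ and fewer than $n$ vertices, and $|G_1|+|G_2|=n+h-1$. Therefore
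\[
\Nk(G)\le f(|G_1|)+f(|G_2|)-\binom{h-1}{k}=f(n).
\]
If equality holds, then $G_1$ and $G_2$ are $(t-2)$-trees. A $(t-2)$-tree can be built starting from any of its $(t-2)$-cliques, so $G$ is a $(t-2)$-tree as well.
\end{proof}

\subsection{Exact density of $k$-cliques for $k$ in the middle range}

Parts (ii) and (iii) of the Main Theorem come from the following rooted inequality.

\begin{thm}\label{thm:mid}
There is an absolute constant $C_1$ such that the following holds for all $2\le k<t$. Let
\[
\Gamma=\max\left\{\gamma,\ \exp\big(C_1(t/k)^{90}\big)\binom hk\right\}.
\]
If a $K_t$-minor-free graph $G$ on $n$ vertices contains a clique of order $w\ge0$, then
\begin{equation}\label{eq:rooted}
\Nk(G)\le\binom wk+\Gamma(n-w).
\end{equation}
\end{thm}

Let $j_1$ be a sufficiently large absolute constant, and call a number $j$ \emph{large} if $j\ge j_1p^{-80}$. A large $j$ satisfies $j\ge j_1$ and $1/p\le j^{1/80}$. All comparisons between powers of large numbers below follow from these two facts. Put $j_0=\lceil j_1^2p^{-90}\rceil$, and note that $j_0^{0.97}$ is large. Choose $C_1$ so that $\exp(C_1(t/k)^{90})\ge4\beta^{j_0+1}$ for all $k<t$.

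We need one estimate for Tur\'an graphs.

\begin{lem}\label{lem:turan}
Let $j$ be large, $k\le w\le h$ and $w\le m\le h+1+2j$. If $\sigma=2h+1-m-w\ge0$, then
\[
\Nk(T(m,w))\le6j\gamma e^{-p\sigma/5}.
\]
\end{lem}

\begin{proof}
Take two vertices of a Tur\'an graph in parts of sizes $a$ and $a+1$. The numbers of $k$-cliques through them are the coefficients of $x^{k-1}$ in $(1+(a+1)x)P(x)$ and $(1+ax)P(x)$, for a polynomial $P$ with nonnegative coefficients. These differ by a factor of at most two. So in a Tur\'an graph on at most $2h$ vertices, every vertex lies in at least a $p/4$ fraction of the $k$-cliques. Deleting $\sigma$ vertices from $T_w$ one at a time gives $\Nk(T(m,w))\le e^{-p\sigma/4}\Nk(T_w)$.

Since $h-w=\sigma+m-h-1\le\sigma+2j$, the definition of $\gamma$ and \eqref{eq:basic} give
\[
\Nk(T_w)\le\binom hk+\gamma\big(2(h-w)+1\big)\le\gamma(6j+2\sigma)\le6j\gamma e^{\sigma/(3j)}.
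\]
The lemma follows because $1/(3j)\le p/20$.
\end{proof}

\subsubsection{A smallest counterexample}

Suppose Theorem \ref{thm:mid} fails for the given $k$ and $t$. Let $G=(V,E)$ be a counterexample with $n=|V|$ minimum. Let $R$ be a maximum clique of $G$, and put
\[
\omega=|R|,\qquad J=h-\omega,\qquad N=2h+1-\omega=\omega+2J+1.
\]
By \eqref{eq:basic}, the right side of \eqref{eq:rooted} is non-increasing in $w$ for $w\le h$. Hence
\begin{equation}\label{eq:counter}
\Nk(G)>\binom\omega k+\Gamma(n-\omega).
\end{equation}
In particular $\omega\ge k$.

\begin{claim}\label{claim:min}
The graph $G$ has the following properties.
\begin{enumerate}
\item[(a)] $n\ge N+1$.
\item[(b)] There is no proper separation $(A,B)$ such that $R\subseteq B$ and $G[B]$ has a clique model rooted at $A\cap B$.
\item[(c)] For every $W\subseteq V$ with $|W|\ge\omega$, some minor of $G$ has vertex set $W$, contains $G[W]$, and has an $\omega$-clique.
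\item[(d)] If $X\subseteq V$ is nonempty and $|V\setminus X|\ge\omega$, then more than $\Gamma|X|$ of the $k$-cliques meet $X$.
\end{enumerate}
\end{claim}

\begin{proof}
(a) The function $m\mapsto\Nk(T(m,\omega))$ is convex, since its increments
$\mathcal N_{k-1}(T(m-\lfloor m/\omega\rfloor,\omega-1))$
are non-decreasing. It is at most $\binom\omega k+\gamma(m-\omega)$ at $m=\omega$ and at $m=N$, and hence in between. So $n\le N$ would contradict \eqref{eq:counter}, by Zykov's theorem.

(b) Given such a separation, the graph obtained from $G[A]$ by making $A\cap B$ a clique is a minor of $G$ with fewer vertices. Apply \eqref{eq:rooted} to it with $w=|A\cap B|$. This shows that at most $\Gamma|A\setminus B|$ of the $k$-cliques of $G$ meet $A\setminus B$. By minimality we also have $\Nk(B)\le\binom\omega k+\Gamma(|B|-\omega)$. Adding the two bounds contradicts \eqref{eq:counter}.

(c) We first show that $G$ is $\omega$-connected. Otherwise take a proper separation $(A,B)$ with $|A\cap B|<\omega$ as small as possible, labeled so that $R\subseteq B$. By Menger's theorem there are $|A\cap B|$ disjoint paths from $A\cap B$ to $R$. They lie in $G[B]$ and form a clique model rooted at $A\cap B$, contrary to (b).

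Now take $\omega$ disjoint paths from $R$ to $W$, each meeting $W$ only in its last vertex. Contract each onto that vertex, and delete the remaining vertices outside $W$.

(d) By (c) and minimality, $\Nk(V\setminus X)\le\binom\omega k+\Gamma(n-|X|-\omega)$. Subtract this from \eqref{eq:counter}.
\end{proof}

Define the \emph{slack} of $W\subseteq V$ by
\[
\sigma(W)=2h+1-|W|-\omega(W).
\]
Since $\omega(W)\le\omega$, we always have
\begin{equation}\label{eq:slack}
|W|\ge N-\sigma(W).
\end{equation}
A $k$-clique has \emph{defect} $j$ if the largest clique of $G$ containing it has order $h-j$. All defects lie between $J$ and $h-k$.

\subsubsection{Finding a core}

\begin{lem}\label{lem:local}
Let $j\ge J$ be large, let $L\ge0$, and put $\Lambda=2j^{-0.48}L+12\ln j$. Let $\cK$ be a family of at least $\gamma j^{-4}$ cliques of order $k$ inside a set $U$ with $|U|\le N+L$. Then some $W\subseteq U$ satisfies
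\[
\BD(W)^2\le j^{0.97},\quad |W|\le\omega+1+2\max\{J,j^{0.97}\},\quad \sigma(W)\le5\Lambda/p,\quad |\cK[W]|\ge\gamma e^{-\Lambda}.
\]
\end{lem}

\begin{proof}
Apply Lemma \ref{lem:dense} with $\theta=j^{-0.48}\le p/10$. This gives the first bound. The second is trivial if $|W|<\omega$, and otherwise follows from Claim \ref{claim:min}(c) and Lemma \ref{lem:pair}. In particular $|W|\le h+1+2j$.

Write $\sigma=\sigma(W)$. By \eqref{eq:slack},
\begin{equation}\label{eq:kept}
|\cK[W]|\ge\gamma j^{-4}e^{-\theta(L+\sigma)}.
\end{equation}
If $\sigma\ge0$, then Zykov's theorem and Lemma \ref{lem:turan} bound the left side by $6j\gamma e^{-p\sigma/5}$. Thus $p\sigma/10\le\theta L+6\ln j=\Lambda/2$. This inequality also holds if $\sigma<0$, so the third bound follows. It implies $\theta\sigma\le\Lambda/2$, and then \eqref{eq:kept} gives the fourth.
\end{proof}

\begin{lem}\label{lem:defect}
Let $j$ be large, and let $\cK$ be a family of at least $\gamma j^{-4}(n-h+1)$ cliques of order $k$ and defect $j$. Then $J\ge j^{0.97}$. Moreover, some set $W$ contains a member of $\cK$ and satisfies
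\[
|W|\le N,\qquad\BD(W)\le\sqrt J,\qquad\Nk(W)\ge\gamma\exp(-J^{0.55}).
\]
\end{lem}

\begin{proof}
By Lemma \ref{lem:key1}, some set $U$ of size at most $h+\ell(j)\le N+j^{1.01}$ contains at least $\gamma j^{-4}$ members of $\cK$. Lemma \ref{lem:local} with $L=j^{1.01}$ gives a set $W$ with $\sigma(W)\le j^{0.55}$ and $|\cK[W]|\ge\gamma\exp(-3j^{0.53})$.

Suppose that $J<j^{0.97}$. Then $|W|\le h+1+2j^{0.97}$, so
\[
|W|-\omega(W)=2|W|-2h-1+\sigma(W)\le5j^{0.97}.
\]
A maximal clique of $G[W]$ is determined by its vertices outside a fixed maximum clique of $G[W]$. So $G[W]$ has at most $2^{5j^{0.97}}$ maximal cliques. Each member of $\cK[W]$ lies in one of order at most $h-j$. By \eqref{eq:basic} and $pj\ge j^{0.98}$,
\[
|\cK[W]|\le2^{5j^{0.97}}e^{-pj}\gamma/p<\gamma\exp(-3j^{0.53}),
\]
a contradiction. Hence $J\ge j^{0.97}$. The stated bounds now follow from Lemma \ref{lem:local}, since $3j^{0.53}\le J^{0.55}$.
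\end{proof}

\begin{claim}
The number $J$ is large.
\end{claim}

\begin{proof}
By \eqref{eq:counter} and $n\ge h+2$, the graph $G$ has more than $\Gamma(n-h+1)/2$ cliques of order $k$. By Lemma \ref{lem:key2}, the number with defect less than $j_0$ is at most
\[
\beta^{j_0+1}\binom hk(n-h+1)\le\Gamma(n-h+1)/4.
\]
Since $\sum_{j\ge j_0}j^{-4}<1/4$, Lemma \ref{lem:defect} applies for some $j\ge j_0$. Thus $J\ge j_0^{0.97}$.
\end{proof}

The next lemma is a stability statement. Its proof uses a random form of Zykov's symmetrization.

\begin{lem}\label{lem:stab}
Suppose $|U|\le N$ and $\Nk(U)\ge\gamma e^{-\Lambda}$, where $\Lambda\ge\ln(6J)$. Then some subset of $U$ has slack at most $\Lambda J^{0.07}$ and induces a complete multipartite graph with parts of size at most $J^{0.02}$.
\end{lem}

\begin{proof}
Apply Lemma \ref{lem:dense} with $\theta=p/10$ to all the $k$-cliques in $U$. Let $W$ be the resulting set, and put $\sigma=\sigma(W)$ and $T=T(|W|,\omega(W))$. By \eqref{eq:slack} we have $\sigma\ge|U|-|W|\ge0$, so $\Nk(W)\ge\gamma e^{-\Lambda-p\sigma/10}$. Zykov's theorem and Lemma \ref{lem:turan} with $j=J$ give
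\begin{equation}\label{eq:ratio}
1\le\frac{\Nk(T)}{\Nk(W)}\le e^{2\Lambda-p\sigma/10}.
\end{equation}
In particular $\sigma\le20\Lambda/p$.

Put $\Delta=(10/p)\ln(20/p)$, and let $K$ be a uniformly random $k$-clique in $W$. We have $\BD(W)\le\Delta$, and $\Pr(v\in K)\ge p/20\ge1/\Delta$ for each $v\in W$. Also $|W|/(k-1)\le4/p\le\Delta$. A \emph{cherry} is an induced path $abc$ in the complement of $G[W]$; thus $ac\in E$ and $ab,bc\notin E$. Call it \emph{heavy} if $\Pr(a,c\in K)\ge\Delta^{-3}$.

\emph{Every cherry meets a heavy cherry.} Let $abc$ be a cherry, and let $X$ be the set of non-neighbors of $c$ in $W$. Consider a $k$-clique in $W$ that contains $a$ but not $c$. If it has exactly one vertex in $X$, replace that vertex by $c$. Each resulting clique arises at most $\Delta$ times in this way. If it has no vertex in $X$, replace any of its $k-1$ vertices other than $a$ by $c$. Each resulting clique arises at most $|W|$ times in this way. In both cases the resulting clique contains $a$ and $c$. Therefore
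\[
\frac1\Delta\le\Pr(a\in K)\le(1+2\Delta)\Pr(a,c\in K)+\sum_{\{x,y\}\in\binom X2}\Pr(x,y\in K).
\]
The coefficients on the right sum to at most $1+2\Delta+\Delta^2/2\le\Delta^2$. So either $abc$ is heavy or some $xcy$ is a heavy cherry.

\emph{There are few disjoint heavy cherries.} Let $a_ib_ic_i$, for $1\le i\le M$, be a maximal family of disjoint heavy cherries. Independently for each $i$, give $(a_i,b_i,c_i)$ the multiplicities $(0,3,0)$, $(2,0,1)$ or $(1,0,2)$, each with probability $1/3$. Give all other vertices of $W$ multiplicity one. Blow up each vertex of $G[W]$ to an independent set whose size is its multiplicity. The new graph has $|W|$ vertices and clique number at most $\omega(W)$, so it has at most $\Nk(T)$ cliques of order $k$.

Each multiplicity has mean $1$, and the product of those of $a_i$ and $c_i$ has mean $4/3$. No clique contains $b_i$ together with $a_i$ or $c_i$. Taking the expected number of $k$-cliques in the blow-up and using Jensen's inequality,
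\[
\Nk(T)\ge\Nk(W)\,\mathbb E\Big[(4/3)^{|\{i\,:\,a_i,c_i\in K\}|}\Big]\ge\Nk(W)(4/3)^{M/\Delta^3}.
\]
By \eqref{eq:ratio}, $M\le7\Lambda\Delta^3$.

Now delete from $W$ all vertices within distance two, in the complement of $G[W]$, of these $M$ cherries. At most $3M(1+\Delta^2)\le42\Lambda\Delta^5$ vertices are deleted. Every cherry meets a heavy cherry, which in turn meets one of the chosen ones, so no cherry survives. The remaining graph is therefore complete multipartite, with parts of size at most $\Delta+1\le J^{0.02}$. Each deletion raises the slack by at most two. So the final slack is at most $20\Lambda/p+84\Lambda\Delta^5\le\Lambda J^{0.07}$.
\end{proof}

Put $g=\lceil J^{0.62}\rceil+1$.

\begin{definition}
A \emph{core} is a set $W\subseteq V$ with $|W|\le N$ and $\sigma(W)<g$ that induces a complete multipartite graph with parts of size at most $J^{0.02}$.
\end{definition}

By Lemma \ref{lem:stab} with $\Lambda=J^{0.55}$, every set supplied by Lemma \ref{lem:defect} contains a core. We saw above that Lemma \ref{lem:defect} applies at least once, so a core exists. By \eqref{eq:slack}, every core $W$ satisfies
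\begin{equation}\label{eq:coresize}
N-g<|W|\le N.
\end{equation}
Hence $|W|-\omega(W)\ge J$, and $W$ has at least $J^{0.98}>5g$ parts of size at least two.

\begin{claim}\label{claim:nogain}
Let $W$ be a core, and let $H$ be a minor of $G$ with vertex set $W$ that contains $G[W]$. Then $\omega(H)<\omega(W)+g$.
\end{claim}

\begin{proof}
Otherwise $H$ has a clique of order $w=\omega(W)+\sigma(W)+1=2h+2-|W|$. Here $h-w\ge J-g\ge\BD(H)^2$. Lemma \ref{lem:pair} then gives $|W|\le2h+1-w=|W|-1$, a contradiction.
\end{proof}

\subsubsection{Proof of Theorem \ref{thm:mid}}

\begin{lem}\label{lem:twocores}
Any two cores $W,W'$ satisfy $|W\setminus W'|<3g$.
\end{lem}

\begin{proof}
Suppose not. By \eqref{eq:coresize}, both $W\setminus W'$ and $W'\setminus W$ have size at least $2g$. Let $\mathcal P$ be a largest family of disjoint paths from $W$ to $W'$, each meeting $W$ only in its first vertex and $W'$ only in its last. Every vertex of $W\cap W'$ is a one-vertex path of $\mathcal P$.

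Consider any subfamily $\mathcal Q\subseteq\mathcal P$ that contains all the one-vertex paths. Let $X\subseteq W$ and $X'\subseteq W'$ be its sets of first and last vertices. Put $Y=W\setminus X$ and $Y'=W'\setminus X'$. Then $Y'$ is disjoint from $W$ and from the paths of $\mathcal Q$. Write $\tau(X)=|X|-\omega(X)$, and note that $\omega(X)$ is the number of parts of $W$ that meet $X$.

If $|Y'|\ge2g$, we can \emph{extend} any $g$ or fewer paths of $\mathcal Q$ as follows. Append to each a distinct vertex of $Y'$ that lies in a different part of $W'$ from the last vertex of the path. This can be done greedily, because the parts have size at most $g$. Two vertices in different parts dominate $W'$, so an extended path is adjacent to the last vertex of every other path.

We claim that
\begin{equation}\label{eq:tau}
|Y'|\ge2g\quad\Longrightarrow\quad\tau(X)<g.
\end{equation}
Otherwise, choose a maximum clique $I$ of $G[X]$ and a set $Z\subseteq X\setminus I$ of size $g$. Extend the paths that start in $Z$, and contract every path of $\mathcal Q$ onto its first vertex. Now $I\cup Z$ is a clique. Adding one vertex from each part of $W$ that misses $X$ gives a clique of order $\omega(W)+g$. This contradicts Claim \ref{claim:nogain} and proves \eqref{eq:tau}.

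Suppose that $|Y'|<2g$ for $\mathcal Q=\mathcal P$. Since $|W'\setminus W|\ge2g$, we can discard paths with more than one vertex until $|Y'|=2g$. For this subfamily,
\[
\tau(X)\ge|W'|-2g-\omega\ge2J-3g\ge g,
\]
contrary to \eqref{eq:tau}. So for $\mathcal Q=\mathcal P$ we have $|Y'|\ge2g$ and $\tau(X)<g$. By symmetry, $|Y|\ge2g$ and $\tau(X')<g$.

By Menger's theorem there is a separation $(A,B)$ with $W\subseteq A$ and $W'\subseteq B$ such that $S=A\cap B$ consists of one vertex from each path of $\mathcal P$. It is proper, because $Y\subseteq A\setminus B$ and $Y'\subseteq B\setminus A$. Extend the $\tau(X')<g$ paths that end outside a fixed maximum clique of $G[X']$. The portions of all the paths from $S$ onward then form a clique model in $G[B]$ rooted at $S$. By symmetry, $G[A]$ also has a clique model rooted at $S$. The clique $R$ lies in $A$ or in $B$, so this contradicts Claim \ref{claim:min}(b).
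\end{proof}

\begin{lem}\label{lem:near}
We have $n\le N+g$ and $\BD(G)\le5g$.
\end{lem}

\begin{proof}
Fix a core $W$. Let $Z$ be the set of vertices outside $W$ with at most $4g$ non-neighbors in $W$.

We first show that $|Z|<g$. Otherwise take $g$ vertices of $Z$. More than $5g$ parts of $W$ have size at least two, so we can assign distinct such parts to these vertices, with each vertex adjacent to all of its part. Contract each of the $g$ vertices onto a vertex of its part. This creates an edge inside $g$ different parts, contrary to Claim \ref{claim:nogain}.

It remains to show that $X=V\setminus(W\cup Z)$ is empty, since both bounds then follow. Suppose it is not. Then $n-h+1\le|X|+J+g+2\le2J|X|$. By Claim \ref{claim:min}(d), more than $\gamma(n-h+1)/(2J)$ of the $k$-cliques meet $X$. Their defects are at least $J$, and $\sum_{j\ge J}j^{-4}<1/(2J)$. So Lemma \ref{lem:defect} applies, for some $j\ge J$, to the $k$-cliques of defect $j$ that meet $X$.

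The resulting set has maximum missing degree at most $\sqrt J$. It contains a vertex $v\in X$ and a core $W'$. By Lemma \ref{lem:twocores}, the vertex $v$ has at most $\sqrt J+3g\le4g$ non-neighbors in $W$. Hence $v\in Z$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mid}]
Since $n\le N+g$, we can now find a complete multipartite subgraph of much smaller slack. Apply Lemma \ref{lem:local} to all $k$-cliques of $G$, with $U=V$, $j=J$ and $L=g$. It gives a set of at most $N$ vertices containing at least $\gamma\exp(-J^{0.15})$ cliques of order $k$. By Lemma \ref{lem:stab} and \eqref{eq:slack}, there is a set $W$ with $N-J^{0.22}\le|W|\le N$ and $\BD(W)\le J^{0.02}$.

By Claim \ref{claim:min}(a) we can choose $A\supseteq W$ with $|A|=N+1$. Then $|A\setminus W|\le2J^{0.22}$. In the complement of $G[A]$, all degrees are at most $5g$, and the vertices of $W$ have degree at most $2J^{0.22}$. So in this complement each vertex is within distance two of at most
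\[
5g+5g\cdot2J^{0.22}+2J^{0.22}\cdot5g\le J
\]
other vertices. The same holds for the minor on $A$ given by Claim \ref{claim:min}(c), which has an $\omega$-clique. Lemma \ref{lem:pair} now gives $|A|\le\omega+1+2J=N$. This contradiction proves the theorem.
\end{proof}

\subsection{Number of $k$-cliques for small $k$}

This subsection is independent of the rest. It combines random branch sets and random graphs, as in \cite{BCE,Ko,Th}, with the peeling process of \cite{KW,LO,FW}. The case of fixed $k$ is in \cite{Wo}.

\begin{proof}[Proof of Proposition \ref{prop:small}]
\emph{Upper bound.} Every $K_t$-minor-free graph is $d$-degenerate with $d=O(t\sqrt{\ln t})$. So it suffices to bound the number of cliques of order $r=k-1$ in such a graph on at most $d$ vertices. For bounded $k$ the bound $\binom dr$ is enough, so assume that $k$ exceeds a large constant. Put $\delta=k^{-1/2}$, $b=\lceil4\sqrt{\ln t/\ln k}\rceil$ and $m=4tb$. We may assume $d\ge m$.

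We claim that every $K_t$-minor-free graph $H$ with $|H|\ge m$ has $\BD(H)\ge\delta|H|$. Otherwise choose $4t$ disjoint $b$-sets at random. Call one \emph{good} if it is connected and at most $8\delta^b|H|$ vertices outside it have no neighbor in it. The second condition fails with probability at most $1/8$, by Markov's inequality. A disconnected set has a vertex with at least $b/2$ non-neighbors in the set, which has probability at most $b2^b(2\delta)^{b/2}\le1/8$. So we expect at least $3t$ good sets. Given a good set, another specified set is non-adjacent to it with probability at most $(16\delta^b)^b\le\delta^{b^2/2}\le t^{-4}$. Discard one set from each non-adjacent pair of good sets. In some outcome at least $t$ good sets remain, and they give a $K_t$-minor. This proves the claim.

Given an $r$-clique, repeatedly select a vertex of minimum degree in the current graph, breaking ties by a fixed order. If it is not in the clique, delete it. If it is, record it and pass to its neighborhood. Stop after $s=\lceil\delta^{-1}\ln(d/m)\rceil$ records. Since $d/m=O(\sqrt{\ln k})$, we have $s=O(\sqrt k\ln k)<r$. The recorded sequence determines the final graph, which has at most $m$ vertices by the claim. So the number of $r$-cliques is at most
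\[
d^s\binom m{r-s}\le\left(\frac{rd}m\right)^s\frac{m^r}{r!}\le(c_2\mu)^r.
\]

\emph{Lower bound.} Put $b=\lfloor\frac12\sqrt{\ln t/\ln k}\rfloor$. If $b\le10$, a $(t-2)$-tree gives the bound. Otherwise $t\ge2^{400}$, and we take the random graph on $m=\lfloor tb/2\rfloor$ vertices with edge probability $1-1/k$. Among any $t$ disjoint sets, at least $t/2$ have size at most $b$. Each pair of these is non-adjacent with probability at least $k^{-b^2}\ge t^{-1/4}$, independently. So a $K_t$-minor occurs with probability at most $(t+1)^m\exp(-t^{7/4}/10)\le e^{-t}/2$. The expected number of $k$-cliques is at least $e^{-k/2}\binom mk$. Hence some $K_t$-minor-free outcome has at least $\frac12e^{-k/2}\binom mk$ of them. Take $\lfloor n/m\rfloor$ disjoint copies and add isolated vertices.
\end{proof}

\subsection{Proof of the Main Theorem \ref{thm:main}}

The following estimates are proved in Appendix \ref{app}.

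\begin{prop}\label{prop:gamma}
\leavevmode
\begin{enumerate}
\item[(a)] If $\varepsilon=\lambda_0-p\ge2/h$, then $\gamma\ge\dfrac{\exp(\varepsilon^2k/32)}{3t^2}\dbinom hk$.
\item[(b)] If $\lambda<1$ is fixed and $\lambda_0t\le k\le\lambda t$, then $\gamma=O_\lambda\big(\binom{t-2}{k-1}\big)$.
\end{enumerate}
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:main}(ii) and (iii)]
The lower bounds are \eqref{eq:lower}. Theorem \ref{thm:mid} with $w=0$ gives the upper bound $\Gamma n$. If $t$ is bounded, then $\Gamma=O(\gamma)$, and the range in (ii) is empty once $C$ is large. So assume $t$ is sufficiently large.

If $t^{0.99}\le k<t/2$, then $\lambda_0-p\ge0.1$ and $(t/k)^{90}\le t^{0.9}$. Proposition \ref{prop:gamma}(a) gives $\Gamma=\gamma$.

If $k\ge t/2$, the second term in the definition of $\Gamma$ is $O\big(\binom hk\big)=O(\gamma)$, which proves (iii). Suppose in addition that $k\le\lambda_0t-C\sqrt{t\ln t}$ with $C\ge28$. Then $\lambda_0-p\ge14\sqrt{(\ln t)/t}$, so Proposition \ref{prop:gamma}(a) gives $\gamma\ge\frac t3\binom hk$. Again $\Gamma=\gamma$, which proves (ii).
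\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:threshold}]
The first statement follows from Theorem \ref{thm:main}(i) when $k\ge\lambda t$, and from Theorem \ref{thm:main}(iii) and Proposition \ref{prop:gamma}(b) otherwise. The second follows from \eqref{eq:lower} and Proposition \ref{prop:gamma}(a).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:total}]
For the lower bound take disjoint copies of $T(2w,w)\subseteq T_w$ with $w=\lfloor(2t-1)/3\rfloor$. Each copy has $3^w-1$ nonempty cliques.

For the upper bound, degeneracy shows that there are $e^{o(t)}n$ cliques of order less than $t^{0.99}$. By Theorem \ref{thm:main}(iii), there are at most $Cn\sum_k\gamma_t(k)$ others. Every integer $a\ge1$ satisfies $1+a\le3^{(a+1)/3}(0.97)^{|a-2|}$: check $a\le3$ and use induction. If $T_w$ has parts of sizes $a_1,\dots,a_w$, then it has $\prod_i(1+a_i)$ cliques, and $\sum_i(a_i+1)=2t-1$. Hence
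\[
\sum_k\gamma_t(k)\le3^{(2t-1)/3}\sum_{w=1}^{t-1}\frac{(0.97)^{|2t-1-3w|}}{2t-1-2w}.
\]
The terms with $w\le3t/4$ sum to $O(1/t)$, and the others are exponentially small.
\end{proof}

\section{Concluding Remarks}\label{sec:conc}

The constant $\lambda$ given by the proof is very close to $1$, and we have not computed it. For $k$ between $\lambda_0t-C\sqrt{t\ln t}$ and $\lambda t$, we determine the coefficient of $n$ only up to a constant factor.

\begin{ques}
Fix $\varepsilon>0$. Are $(t-2)$-trees extremal whenever $k\ge(\lambda_0+\varepsilon)t$ and $t$ is large?
\end{ques}

We have not optimized the exponent $0.99$. For $t^{1/2}\log^{5/4}t\ll k<t^{0.99}$, the bound in \cite{SW} is more precise than Proposition \ref{prop:small}, and we do not improve it.

\begin{ques}
What is the infimum of the $c>0$ such that $\EX\le\gamma_t(k)\,n$ for all large $t$, all $t^c\le k\le t/2$ and all $n$?
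\end{ques}

By Theorem \ref{thm:main} and Proposition \ref{prop:small}, it lies in $(0,0.99]$.

\appendix
\section{Proof of Proposition \ref{prop:gamma}}\label{app}

Let $T$ be complete multipartite with parts of sizes $a_1,\dots,a_w$, and let $x>0$. Then
\begin{equation}\label{eq:gf}
\Nk(T)=\Pr(S=k)\,x^{-k}\prod_{i=1}^w(1+a_ix),
\end{equation}
where $S$ is a sum of independent Bernoulli variables with means $a_ix/(1+a_ix)$.

\begin{proof}[Proof of (a)]
Put $m=\lfloor\varepsilon h/2\rfloor\ge\varepsilon h/4$ and $w=h-m>k$. Let $T\subseteq T_w$ have $2m$ parts of size two and $h-3m\ge0$ parts of size one. Choose $x$ so that $\mathbb ES=k$. By a theorem of Darroch \cite{Da}, if a sum of independent Bernoulli variables has an integer mean, then that integer is a most likely value. Hence $\Pr(S=k)\ge1/(w+1)\ge1/t$.

Put $u=x/(1+x)$. The Bernoulli means are $u$ and $2u/(1+u)\in[u,2u]$, so $(h-m)u\le k\le(h+m)u$. This gives
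\[
\frac k{2h}\le u\le\frac{\lambda_0-\varepsilon}{1-\varepsilon/2}\le\lambda_0-\frac\varepsilon2 .
\]
Consequently
\[
\rho:=\frac{(1+2x)^2}{(1+x)^3}=1+u(\lambda_0-u)(1+\lambda_0+u)\ge1+\frac{\varepsilon k}{4h}\ge\exp\Big(\frac{\varepsilon k}{8h}\Big).
\]
By \eqref{eq:gf},
\[
\Nk(T_w)\ge\frac{\rho^m}{t}\,x^{-k}(1+x)^h\ge\frac{\exp(\varepsilon^2k/32)}{t}\binom hk .
\]
On the other hand, $\Nk(T_w)\le\binom hk+2t\gamma\le3t\gamma$ by \eqref{eq:basic}.
\end{proof}

\begin{proof}[Proof of (b)]
We may assume $t$ is large. Put $x=p/(1-p)$. Then $x\ge(1+\sqrt5)/2$ and $x=O_\lambda(1)$. We claim that $1+ax\le(1+x)^{(a+1)/2}$ for $a\in\{1,2,3\}$. For $a=1$ this is an equality. For $a=2$ it follows from $(1+x)^3-(1+2x)^2=x(x^2-x-1)\ge0$, and for $a=3$ from $x\ge1$.

For $w\ge k$, all parts of $T_w$ have size at most three. So the product in \eqref{eq:gf} is at most $(1+x)^{h+1/2}$. The variable $S$ is a sum of at most two independent binomial variables. One of them has at least $k/2$ trials and success probability bounded away from $0$ and $1$. Hence $\Pr(S=k)=O_\lambda(t^{-1/2})$. By Stirling's formula, $\binom hk=\Theta_\lambda(t^{-1/2})\,x^{-k}(1+x)^h$. Therefore
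\[
\gamma\le\max_w\Nk(T_w)=O_\lambda\left(\binom hk\right)=O_\lambda\left(\binom{t-2}{k-1}\right).\qedhere
\]
\end{proof}

\end{document}
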